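# Slope-one stability for general linear groups by a parity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard, Miller and Sroka proved slope-one homological stability for $\mathrm{GL}_n(R)$, with $2$ inverted in the coefficients, for Hermite rings with invariant basis number whose complexes of partial bases are Cohen–Macaulay. We give a short proof by a single induction on $n$, using only textbook group homology. The induction also proves stability with coefficients in a polynomial functor of degree $r$, in a range that is smaller by only $\lfloor r/2\rfloor$. The same proof gives slope-one stability, with $2$ inverted, for every ring of finite stable rank.

## 1. Introduction

Let $R$ be a nonzero unital ring, not necessarily commutative. Put $G_n=\mathrm{GL}_n(R)$, and embed $G_{n-1}$ in $G_n$ by $g\mapsto g\oplus 1$. Let $B_n$ be the simplicial complex whose simplices are the nonempty sets of rows of a matrix in $G_n$. It has dimension $n-1$. If $R$ has invariant basis number, $B_n$ is the complex of partial bases of the left module $R^n$.

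**Theorem A** (Bernard–Miller–Sroka [BMS]). *Suppose that $R$ has invariant basis number, that every stably free $R$-module is free, and that every $B_n$ is Cohen–Macaulay. Let $\Bbbk$ be a commutative ring in which $2$ is a unit. Then*
$$H_i(G_{n-1};\Bbbk)\longrightarrow H_i(G_n;\Bbbk)$$
*is an isomorphism for $i\le n-2$ and a surjection for $i\le n-1$.*

### Previous results

Maazen [Ma] proved integral stability of slope $1/2$ for Euclidean domains, and van der Kallen [vdK] proved it for all rings of finite stable rank. Before [BMS], slope one was known in special cases. These include local rings with infinite residue field [NS], number rings with rational coefficients [LS], and the integers, Gaussian integers and Eisenstein integers with $\mathbb Z[1/2]$-coefficients [KMP].

The only earlier proof of Theorem A that I know is that of [BMS], which builds on [Ch, GKRW, KMP]. It has four parts.

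1. Generators for relative Steinberg modules are constructed from complexes of augmented partial bases.
2. The hypotheses are transferred from $R$ to $R^{\mathrm{op}}$.
3. Charney's splitting complexes are shown to be spherical, and the coinvariants of their top homology are shown to vanish after inverting $2$.
4. Stability is deduced from the theory of cellular $E_k$-algebras.

Jansen and Miller [JM] later gave another criterion for the last step, also using $E_k$-cells.

### What is new

We prove Theorem A without any of these four parts. Sections 2–4 contain the whole proof. They quote only standard facts about group homology, found in [Br, Chapters III and VII].

The only hypothesis we need is the following, for some integer $c\ge0$:
$$\widetilde H_i(B_n;\mathbb Z[1/2])=0\quad\text{for all } n\ge 0 \text{ and } i\le n-c-2. \tag{$\mathrm A_c$}$$

Throughout, a *functor* is a functor from finitely generated free right $R$-modules, with all linear maps, to $\mathbb Z[1/2]$-modules. The group $G_n$ acts on the module $R^n$ of columns, and hence on $F(R^n)$ for every functor $F$. The degree of a functor is recalled in Section 3.

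**Theorem B.** *Assume $(\mathrm A_c)$, and let $F$ be a functor of degree at most $r$, where $r\ge0$. Then*
$$H_d\big(G_n,G_{n-1};F(R^n),F(R^{n-1})\big)=0\qquad\text{for } d<n-c-\lfloor r/2\rfloor .$$

**Theorem B implies Theorem A.** A Cohen–Macaulay complex of dimension $n-1$ is by definition $(n-2)$-connected, so $(\mathrm A_0)$ holds. The constant functor $\Bbbk$ has degree at most $0$. Hence $H_d(G_n,G_{n-1};\Bbbk)=0$ for $d\le n-1$. By the long exact sequence of the pair, this is Theorem A. ∎

Theorem B also gives slope-one stability for all rings of finite stable rank (Corollary C). To my knowledge, that corollary and the twisted range in Theorem B are new. For comparison, [KMP, Theorem D] gives the range $d<n-r$ for their three rings, though for a wider class of coefficient systems.

### The idea and its sources

The stabiliser of a partial basis is an extension of a smaller general linear group by an abelian group. The $s$-th homology of that abelian group is a polynomial functor of degree at most $s$. This suggests an induction over all polynomial coefficients. If each unit of degree costs one unit of stable range, then a slope-one induction fails by exactly one.

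After inverting $2$, and taking basis vectors only up to sign, we can work with *even* functors, those on which $-1$ acts trivially. Their degree moves in steps of two, and each step costs only one unit of range. This makes the induction close.

The framework of relative homology with polynomial coefficients is that of Dwyer [Dw] and van der Kallen [vdK]. Charney [Ch] used the relative Hochschild–Serre spectral sequence for stabilisers. Vectors up to sign, and the use of orientation-reversing elements to kill coinvariants, appear in [CP, KMP]. Lemma 1 is a variant of the familiar fact that iterated stabilisation vanishes on relative homology (compare [RWW, §4]). Lemma 2 is an elementary fact about the deviations of Eilenberg and Mac Lane [EM].

## 2. Relative homology

Let $P(G)$ be the bar resolution of $\mathbb Z$ by free right $\mathbb ZG$-modules, and put $C(G;M)=P(G)\otimes_GM$. Given a homomorphism $G'\to G$ and a compatible map of modules $M'\to M$, the relative homology $H_*(G,G';M,M')$ is the homology of the cone of
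$$i\colon C(G';M')\to C(G;M).$$
The differential of the cone is $\partial(x,y)=(\partial x+iy,-\partial y)$. We abbreviate
$$\mathcal H_d(n;F)=H_d\big(G_n,G_{n-1};F(R^n),F(R^{n-1})\big).$$
For $n=0$ the complex in rank $-1$ is taken to be zero. A short exact sequence of functors gives a long exact sequence of the groups $\mathcal H_*(n;-)$.

We use the Hochschild–Serre spectral sequence in relative form. A map from an extension $N'\to S'\to G'$ to an extension $N\to S\to G$, with a compatible map of modules $M'\to M$, gives
$$H_t\big(G,G';H_s(N;M),H_s(N';M')\big)\ \Longrightarrow\ H_{s+t}(S,S';M,M'). \tag{1}$$
To construct it, take the usual double complex $P(G)\otimes_G(P(S)\otimes_NM)$, which is natural, and form the mapping cone in the $P(G)$-direction. The edge map to the row $s=0$ is induced by the projections $S\to G$ and $M\to M_N$, and their primed versions.

The maps $g\mapsto1\oplus g$ and $x\mapsto(0,x)$ add a *first* coordinate. They commute with the maps that add a last coordinate. So for $n\geq 1$ they induce
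$$\sigma\colon\mathcal H_d(n-1;F)\longrightarrow\mathcal H_d(n;F).$$

**Lemma 1.** *The map $\sigma$ is zero for every functor $F$.*

*Proof.* For $n=1$ the two ways of adding a coordinate agree, and $\sigma$ is the composite of two consecutive maps in the long exact sequence of the pair. So let $n\ge2$.

For $I\subseteq[1,n]=\{1,\dots,n\}$ put
$$K_I=P(G_n)\otimes_{\mathrm{GL}(R^I)}F(R^I).$$
The natural maps $C(\mathrm{GL}(R^I);F(R^I))\to K_I$ are quasi-isomorphisms. Hence $\sigma$ is induced by the natural map
$$\operatorname{Cone}\big(K_{[2,n-1]}\to K_{[2,n]}\big)\longrightarrow\operatorname{Cone}\big(K_{[1,n-1]}\to K_{[1,n]}\big),$$
which we write as $(x,y)\mapsto(\bar x,\bar y)$.

Let $\tau\in G_n$ exchange the first and last coordinates. The formula $a\otimes m\mapsto a\tau^{-1}\otimes\tau m$ defines chain maps $\tau_*\colon K_I\to K_{\tau(I)}$, compatible with inclusions of subsets. On $K_{[1,n]}$ the map $\tau_*$ is the identity. On $K_{[2,n-1]}$ it is an involution inducing the identity on homology, because $\tau$ centralises the group and fixes the coefficients.

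Let $(x,y)$ be a cycle of the first cone. Then $y$ is a cycle of $K_{[2,n-1]}$, homologous to $(y+\tau_*y)/2$. After changing $(x,y)$ by a boundary we may therefore assume that $\tau_*y=y$. Now $\tau_*x\in K_{[1,n-1]}$ maps to $\bar x\in K_{[1,n]}$ and has boundary $-\bar y$. Thus $(\bar x,\bar y)=\partial(0,\tau_*x)$. ∎

## 3. Even polynomial functors

Given a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$ into free modules, let $\pi_i\colon V\to V$ be zero on $V_i$ and the identity on the other summands. For $r\ge-1$, a functor $F$ has *degree at most $r$* if
$$\prod_{i=1}^{r+1}\big(1-F(\pi_i)\big)=0 \tag{2}$$
for every such decomposition with $m=r+1$. This is the usual notion of [EM].

Degree at most $-1$ means $F=0$, and constant functors have degree at most $0$. The operator in (2) is idempotent and natural in $F$. So the functors of degree at most $r$ are closed under subfunctors, quotients and extensions.

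Call $F$ *even* if $F(-1_V)$ is the identity for every $V$. Then $F(-f)=F(f)$ for every linear map $f$. For $w\ge-1$ put
$$\mathcal E_w=\{\text{even functors of degree at most }2w+1\}.$$
In particular $\mathcal E_{-1}=\{0\}$.

**Lemma 2.** *If $w\ge0$ and $F\in\mathcal E_w$, then $F$ has degree at most $2w$.*

*Proof.* For endomorphisms $f_0,\dots,f_m$ of $V$ put
$$D(f_0;f_1,\dots,f_m)=\sum_{I\subseteq[1,m]}(-1)^{m-|I|}\,F\Big(f_0+\sum_{i\in I}f_i\Big).$$
This equals $F(f)\circ\prod_{i=1}^m(1-F(\pi_i))\circ F(\delta)$, where $\delta\colon V\to V^{m+1}$ is the diagonal and $f=(f_0,\dots,f_m)\colon V^{m+1}\to V$. So $D$ vanishes for $m=2w+2$.

Now take $m=2w+1$. For every endomorphism $h$ we have
$$D(f_0+h;f_1,\dots,f_m)-D(f_0;f_1,\dots,f_m)=D(f_0;f_1,\dots,f_m,h)=0 .$$
Hence $D(f_0;f_1,\dots,f_m)$ does not depend on $f_0$. On the other hand, negating each argument of $F$ and replacing $I$ by its complement gives
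$$D(f_0;f_1,\dots,f_m)=(-1)^mD(-f_0-f_1-\dots-f_m;\,f_1,\dots,f_m).$$
Since $m$ is odd and $2$ is invertible, $D(f_0;f_1,\dots,f_m)=0$. Taking the $f_i$ to be the projections onto the summands of a decomposition of $V$ gives (2) with $r=2w$. ∎

We next define the functors that will come from stabilisers. For $p\ge1$ let $W_p\subseteq G_p$ be the group of signed permutation matrices. Let $\varepsilon\colon W_p\to\{\pm1\}$ be the sign of the underlying permutation. Put $U(V)=\operatorname{Hom}_R(R^p,V)$ and
$$N_p(V)=\left\{\begin{pmatrix}a&0\\u&1_V\end{pmatrix}: a\in W_p,\ u\in U(V)\right\}\subseteq \mathrm{GL}(R^p\oplus V).$$
Thus $N_p(V)=U(V)\rtimes W_p$. For a functor $F$ and $s\ge0$ define
$$F_{p,s}(V)=H_s\big(N_p(V);\,\varepsilon\otimes F(R^p\oplus V)\big).$$

A linear map $\phi\colon V\to V'$ induces a homomorphism $N_p(V)\to N_p(V')$, given by $(a,u)\mapsto(a,\phi u)$. The map $1\oplus\phi$ is equivariant for it. So $F_{p,s}$ is a functor. The inclusion $V\subseteq R^p\oplus V$ induces a natural map
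$$\eta_p\colon F\to F_{p,0}.$$

**Lemma 3.** *Let $F\in\mathcal E_w$ with $w\ge0$. Then*

* *(a) $F_{p,s}\in\mathcal E_{w+s-1}$ whenever $(p,s)\neq(1,0)$;*
* *(b) $\operatorname{coker}\eta_1\in\mathcal E_{w-1}$.*

*Proof.* By Lemma 2, $F$ has degree at most $2w$.

*Evenness.* The element $z=(-1_{R^p})\oplus1_V$ lies in $N_p(V)$, and $\varepsilon(z)=1$. The map $-1_V$ acts on $N_p(V)$ as conjugation by $z$. It acts on the coefficients by $F(-z)=F(z)$. Inner automorphisms act trivially on homology, so every $F_{p,s}$ is even.

*The case $s=0$.* The cokernel of $\eta_p$ is a quotient of the functor
$$V\longmapsto F(R^p\oplus V)/F(V)\ \cong\ \big(1-F(0\oplus1_V)\big)F(R^p\oplus V).$$
This functor has degree at most $2w-1$, because $0\oplus1_V$ can serve as one of the $2w+1$ projections in (2). Hence $\operatorname{coker}\eta_p\in\mathcal E_{w-1}$, which proves (b).

If $p\ge2$, a transposition in $W_p$ acts by $-1$ on $\varepsilon\otimes F(V)$. So $\eta_p=0$, and $F_{p,0}=\operatorname{coker}\eta_p\in\mathcal E_{w-1}$.

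*The case $s\ge1$.* Here $2w+s\le2(w+s-1)+1$, so it suffices to show that $F_{p,s}$ has degree at most $2w+s$. The Hochschild–Serre spectral sequence of $U(V)\to N_p(V)\to W_p$ is natural in $V$. It therefore suffices to show, for each $j\ge0$, that
$$V\longmapsto H_j\big(U(V);F(R^p\oplus V)\big)$$
has degree at most $2w+j$.

Let $V=V_0\oplus\dots\oplus V_m$ with $m=2w+j+1$, and put $U_i=U(V_i)$. Compute the homology of $U(V)=U_0\times\dots\times U_m$ with the resolution $P(U_0)\otimes\dots\otimes P(U_m)$. The group of $j$-chains is
$$\bigoplus_{j_0+\dots+j_m=j}\mathbb Z\big[U_0^{j_0}\times\dots\times U_m^{j_m}\big]\otimes F(R^p\oplus V).$$
The projection $\pi_i$ acts through the trivial endomorphism of $U_i$ and through $F(1\oplus\pi_i)$. These chain maps commute and preserve each summand.

In a given summand, at least $m-j=2w+1$ of the indices $i\in[1,m]$ have $j_i=0$. For those indices $\pi_i$ acts as $1\otimes F(1\oplus\pi_i)$. Since $F$ has degree at most $2w$, the operator $\prod_{i=1}^m(1-(\pi_i)_*)$ vanishes on the summand. It therefore vanishes on all $j$-chains, and hence on $H_j$. ∎

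## 4. Proof of Theorem B

The natural involution $F(-1)$ splits $F$ into eigenfunctors $F^+\oplus F^-$. The central element $-1\in G_n$ acts on $H_*(G_n;F^-(R^n))$ both trivially and by $-1$, so these groups vanish. Also $F^+\in\mathcal E_{\lfloor r/2\rfloor}$. It is therefore enough to prove the following.

**Claim.** *If $F\in\mathcal E_w$, then $\mathcal H_d(n;F)=0$ for $d<n-c-w$.*

We use induction on $n$, for all $w$ and $F$ at once. There is nothing to prove if $w=-1$, since then $F=0$. For $w\ge0$ and $n=0$ the range contains only negative $d$. So fix $n\ge1$, $w\ge0$, $F\in\mathcal E_w$ and $d<n-c-w$.

**Step 1: a spectral sequence.** Let $X_n$ be the simplicial complex obtained from $B_n$ by identifying each vertex $v$ with $-v$. Its simplices are the sets $\{\pm v_1,\dots,\pm v_p\}$ for which $\{v_1,\dots,v_p\}$ is a simplex of $B_n$. Changing the signs of rows preserves invertibility. So choosing a representative of each vertex exhibits $X_n$ as a retract of $B_n$.

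The group $G_n$ acts on $X_n$ by $g\cdot v=vg^{-1}$. The map $v\mapsto(v,0)$ is a $G_{n-1}$-equivariant embedding $X_{n-1}\to X_n$.

Let $A_*(n)$ be the augmented oriented chain complex of $X_n$ over $\mathbb Z[1/2]$, graded by the *number of vertices*. Thus $A_0(n)=\mathbb Z[1/2]$. By $(\mathrm A_c)$, this complex has no homology in degrees below $n-c$. The same holds for $A_*(n)\otimes F(R^n)$, by universal coefficients, and hence for the total complex
$$T(n)=C\big(G_n;A_*(n)\otimes F(R^n)\big).$$
Likewise $T(n-1)$ has no homology below degree $n-1-c$. So the cone of $T(n-1)\to T(n)$ has no homology below degree $n-c$.

Filtering this cone by the degree in $A_*$ gives a first-quadrant spectral sequence
$$E^1_{p,q}=H_q\big(G_n,G_{n-1};\,A_p(n)\otimes F(R^n),\,A_p(n-1)\otimes F(R^{n-1})\big)$$
in which
$$E^1_{0,d}=\mathcal H_d(n;F),\qquad E^\infty_{0,d}=0,\qquad E^1_{p,q}=0\ \text{ for }p>n. \tag{3}$$

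**Step 2: the columns $p\ge2$.** Let $1\le p\le n$. The group $G_n$ acts transitively on the simplices of $X_n$ with $p$ vertices. The stabiliser of $\{\pm e_1,\dots,\pm e_p\}$ consists of the invertible matrices whose first $p$ rows are $(a\ \ 0)$ with $a\in W_p$. So it equals
$$N_p(R^{n-p})\rtimes G_{n-p},$$
and it acts on the orientation of the simplex by $\varepsilon$. The same description holds, compatibly, in rank $n-1$, except that $A_p(n-1)=0$ when $p=n$. That exception matches our convention for $\mathcal H_*(0;-)$.

Shapiro's lemma identifies $E^1_{p,*}$ with the relative homology of these two stabilisers, with coefficients $\varepsilon\otimes F(R^n)$ and $\varepsilon\otimes F(R^{n-1})$. The spectral sequence (1) then reads
$$\mathcal H_t(n-p;F_{p,s})\ \Longrightarrow\ E^1_{p,s+t}. \tag{4}$$

If $(p,s)\ne(1,0)$, then Lemma 3(a) and the induction hypothesis show that the left side vanishes for $t<(n-p)-c-(w+s-1)$. That is, it vanishes for $p+s+t\le n-c-w$. Since $d+1\le n-c-w$, we obtain
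$$\mathcal H_t(n-p;F_{p,s})=0\qquad\text{if }(p,s)\neq(1,0)\text{ and }p+s+t\le d+1. \tag{5}$$

By (4) and (5), $E^1_{p,d+1-p}=0$ for all $p\ge2$. So the only differential that can hit position $(0,d)$ is the one on the first page. By (3), this differential
$$\partial^1\colon E^1_{1,d}\longrightarrow\mathcal H_d(n;F)$$
is surjective.

**Step 3: the column $p=1$.** The subgroup $1\oplus G_{n-1}$ stabilises the vertex $\pm e_1$. So $\sigma$ factors as
$$\mathcal H_d(n-1;F)\xrightarrow{\ \alpha\ }E^1_{1,d}\xrightarrow{\ \partial^1\ }\mathcal H_d(n;F).$$
We show that $\alpha$ is surjective.

By (5), the edge map $\beta\colon E^1_{1,d}\to\mathcal H_d(n-1;F_{1,0})$ of (4) is injective. The composite $\beta\alpha$ is induced by $\eta_1\colon F\to F_{1,0}$, so it factors as
$$\mathcal H_d(n-1;F)\longrightarrow\mathcal H_d(n-1;\operatorname{im}\eta_1)\longrightarrow\mathcal H_d(n-1;F_{1,0}).$$
By the long exact sequences, the cokernels of these two maps embed in
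$$\mathcal H_{d-1}(n-1;\ker\eta_1)\qquad\text{and}\qquad\mathcal H_d(n-1;\operatorname{coker}\eta_1)$$
respectively. Both groups vanish by the induction hypothesis:

* $\ker\eta_1\subseteq F$ lies in $\mathcal E_w$, and $d-1<(n-1)-c-w$.
* $\operatorname{coker}\eta_1$ lies in $\mathcal E_{w-1}$ by Lemma 3(b), and $d<(n-1)-c-(w-1)$.

Thus $\beta\alpha$ is surjective. Since $\beta$ is injective, $\alpha$ is surjective.

**Conclusion.** By Steps 2 and 3, $\sigma=\partial^1\alpha$ maps onto $\mathcal H_d(n;F)$. By Lemma 1, $\sigma=0$. Hence $\mathcal H_d(n;F)=0$. This proves the Claim, and with it Theorems B and A. ∎

**Remark.** The term $\lfloor r/2\rfloor$ cannot be reduced in general. Take $R=\mathbb Z$, for which $(\mathrm A_0)$ holds by [Ma]. For $w\ge1$, the functor $F(V)=(\Lambda^wV)^{\otimes2}\otimes\mathbb Q$ has degree $2w$, and $\mathcal H_0(w;F)=\mathbb Q$.

## 5. Rings of finite stable rank

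This section is not needed for Theorem A. We normalise the Bass stable rank so that fields have stable rank $1$. It is the same for $R$ and $R^{\mathrm{op}}$ [Va].

**Corollary C.** *If $R$ has stable rank at most $b<\infty$, then $(\mathrm A_b)$ holds. In particular, for every commutative ring $\Bbbk$ in which $2$ is a unit,*
$$H_d(G_n,G_{n-1};\Bbbk)=0\qquad\text{for } d<n-b.$$
*If $R$ also has invariant basis number and every stably free $R$-module is free, then $b$ can be replaced by $b-1$ in both conclusions.*

*Proof.* A sequence of rows of length $n$ is *unimodular* if it is a basis of a direct summand of the module of rows. Van der Kallen [vdK, §2] proved that the poset of nonempty unimodular sequences, ordered by the subsequence relation, has no reduced integral homology in degrees $\le n-b-1$.

Let $Y_n$ be the simplicial complex of unimodular sets of rows. Choosing a total order on the set of all rows exhibits the face poset of $Y_n$ as a retract of van der Kallen's poset. So $\widetilde H_i(Y_n)=0$ for $i\le n-b-1$.

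For $m>b$, the stable rank condition lets one reduce any unimodular row of length $m$ to $(1,0,\dots,0)$ by column operations. Applying this repeatedly shows that every unimodular set of at most $n-b$ rows is a simplex of $B_n$. So $B_n$ and $Y_n$ have the same $(n-b-1)$-skeleton, and $(\mathrm A_b)$ follows.

Under the additional hypotheses $B_n=Y_n$, which gives $(\mathrm A_{b-1})$. In both cases, apply Theorem B to the constant functor $\Bbbk$. ∎

For example, every Dedekind domain has stable rank at most $2$ and satisfies the additional hypotheses. So $H_d(G_n,G_{n-1};\mathbb Z[1/2])=0$ for $d\le n-2$ over every Dedekind domain. This includes the totally imaginary non-Euclidean number rings, which are not covered in [BMS].
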